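\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\partial_\infty\Gamma}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
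\DeclareMathOperator{\tr}{tr}

\title[Compactification of Anosov quotients of group manifolds]
{Compactification of Anosov quotients of group manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu\'eritaud, Guichard, Kassel, and Wienhard compactified the quotient of a
classical group by a $P_1$-Anosov subgroup, using a space of maximal isotropic
subspaces. We give a short proof of their theorem, starting from the definition
of an Anosov representation. Cocompactness, previously obtained from homology or
from expansion estimates in flag manifolds, is derived from the invariance of the
bilinear form.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of the theorem of Gu\'eritaud, Guichard, Kassel,
and Wienhard \cite{GGKW} on compactifying Clifford--Klein forms of group
manifolds. The result has two parts:
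\begin{itemize}
 \item a classical group $G$ is open and dense in a compact manifold $X$ of
 isotropic subspaces (Theorem~\ref{thm:X});
 \item an Anosov subgroup of $G$ acts properly discontinuously and cocompactly on
 an explicit open subset of $X$ containing $G$ (Theorem~\ref{thm:main}).
\end{itemize}
The difficulty lies in the second part, and that is the part we simplify.
Anosov representations go back to Labourie \cite{Lab}. We define them as in
\cite{GGKW} and assume no theorem about them.

\subsection{Compactifying the group}

Let $V$ be a right vector space of dimension $N$ over $\KK=\RR$, $\CC$, or~$\bH$.
Let $b$ be a nondegenerate form on~$V$, linear in the second variable, which is
either (anti)symmetric over $\RR$ or~$\CC$, or (anti-)Hermitian over $\CC$
or~$\bH$. The possible groups $G=\Aut_\KK(b)$ are listed in Table~\ref{table}.
Write $\F_i(b)$ for the space of isotropic subspaces of dimension~$i$, and $n$
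for the dimension of the maximal ones. The group $G\times G$ acts on
\[ X:=\F_N(b\oplus -b), \]
the space of maximal isotropic subspaces of $V\oplus V$. For $W\in X$, let
$\pi(W)$ be the pair of subspaces of $V$ cut out by $W$ on the first and the
second summand.

\begin{theorem}[{\cite{He}, \cite[Th.\,1.1]{GGKW}}]\label{thm:X}
For $0\le i\le n$, set $\cU_i=\pi^{-1}(\F_i(b)\times\F_i(b))$.
\begin{enumerate}
 \item The space $X$ is a compact real analytic manifold, and a complex manifold
 if $b$ is complex bilinear. A maximal compact subgroup $K'$ of
 $\Aut_\KK(b\oplus-b)$ acts transitively on it, making it the compact Riemannian
 symmetric space $K'/L$ of Table~\ref{table}.
 \item The $(G\times G)$-orbits are $\cU_0,\dots,\cU_n$. The orbit $\cU_i$ is a
 submanifold of real dimension $\dim_\RR G-i^2\dim_\RR\KK$, with closure
 $\bigcup_{j\ge i}\cU_j$.
 \item The map $\pi:\cU_i\to\F_i(b)\times\F_i(b)$ is a fiber bundle with fiber
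 $(H_i\times H_i)/\Diag(H_i)$, where $H_i$ is the isometry group of $A^\perp/A$
 for $A\in\F_i(b)$.
\end{enumerate}
Thus $X$ is a smooth compactification of its only open orbit
$\cU_0\simeq(G\times G)/\Diag(G)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $n$ & $N$ & $K'$ & $L$\\
\hline
$\OO(p,q)$ & $\min(p,q)$ & $p+q$ & $\OO(N)\times\OO(N)$ & $\OO(N)$\\
$\U(p,q)$ & $\min(p,q)$ & $p+q$ & $\U(N)\times\U(N)$ & $\U(N)$\\
$\Sp(p,q)$ & $\min(p,q)$ & $p+q$ & $\Sp(N)\times\Sp(N)$ & $\Sp(N)$\\
$\Sp(2n,\RR)$ & $n$ & $2n$ & $\U(N)$ & $\OO(N)$\\
$\Sp(2n,\CC)$ & $n$ & $2n$ & $\Sp(N)$ & $\U(N)$\\
$\OO(m,\CC)$ & $\lfloor m/2\rfloor$ & $m$ & $\OO(2N)$ & $\U(N)$\\
$\OO^*(2m)$ & $\lfloor m/2\rfloor$ & $m$ & $\U(2N)$ & $\Sp(N)$\\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The space $X=K'/L$. In the first three rows $L$ is diagonal.}
\label{table}
\end{table}

\subsection{Compactifying its Clifford--Klein forms}

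Let $P_1(b)\subset G$ be the stabilizer of an isotropic line. Here is the main
theorem.

\begin{theorem}[{\cite[Th.\,1.3]{GGKW}}]\label{thm:main}
Let $\rho:\Gamma\to G$ be a $P_1(b)$-Anosov representation of a word hyperbolic
group, with boundary map $\xi:\bd\to\F_1(b)$. The set
\begin{equation}\label{eq:Omega}
 \Omega=\{W\in X\mid \xi(\eta)\oplus\{0\}\not\subset W
 \text{ for all }\eta\in\bd\}
\end{equation}
is open, and the action of $\rho(\Gamma)\times\{e\}$ on it is properly
discontinuous and cocompact. The quotient is a compact orbifold in which
$\rho(\Gamma)\backslash G$ is open and dense. It is a smooth manifold when
$\Gamma$ has no torsion.
\end{theorem}

The set $\Omega\cap\cU_i$ is the one called $\cU_i^\xi$ in \cite{GGKW}. We also
prove the extension \cite[Th.\,4.1]{GGKW}, in which $\Gamma$ multiplies on both
sides (Theorem~\ref{thm:LR}). We do not discuss the results of \cite{GGKW} on
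other homogeneous spaces or on tameness.

\subsection{Comparing with earlier proofs}

In \cite{GGKW}, Theorem~\ref{thm:main} is deduced from the theorem of Guichard
and Wienhard on domains of discontinuity \cite[Th.\,8.6]{GW}, where cocompactness
is proved by a homological argument. Kapovich, Leeb, and Porti \cite{KLP} found a
dynamical proof, inspired by Sullivan \cite{Sul}. Versions of it appear in
\cite[\S\,5.2]{ST} and in \cite[\S\,4]{GKW}, the latter being closest to our
setting. These proofs put a metric on the flag manifold. Using the theory of
Anosov representations, they show that suitable group elements uniformly expand
the distance to the removed Schubert varieties, on a neighborhood of each one.
They conclude with a general compactness criterion.

From that criterion we borrow the idea of choosing, in each orbit, a point as far
as possible from the removed set. Our observation is that the metric estimates
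become unnecessary if ``far'' is measured by $b$ itself. An isotropic line $\ell$
lies in a maximal isotropic subspace $W$ exactly when the norm $\beta(\ell,W)$ of
$b|_{\ell\times W}$ vanishes, and invariance of $b$ gives at once
\begin{equation}\label{eq:key}
 \beta(\ell,W)\ \le\ \|g|_\ell\|\;\|g|_W\|\;\beta(g\ell,gW)
 \qquad\text{for all } g\in G.
\end{equation}
This inequality replaces the expansion estimates. It shows in a few lines that an
explicit set meeting every orbit is compact. Apart from standard facts on
classical groups, such as Witt's theorem, we use only four basic properties of
the boundary of a hyperbolic group.

\subsection{Organization of the paper}

Section~\ref{sec:X} proves Theorem~\ref{thm:X}. Section~\ref{sec:anosov} recalls
the definition of Anosov representations and derives their usual convergence
property. The new argument is in Section~\ref{sec:dod}.
Section~\ref{sec:actions} deduces Theorem~\ref{thm:main} and its two-sided
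version.

\section{Compactification of the group manifold}\label{sec:X}

This section is a condensed form of the linear algebra of \cite{He} and
\cite[\S\,2]{GGKW} (see also \cite{CL}), with an explicit degeneration added for
the closure relations. Recall Witt's theorem: a linear bijection between two
subspaces of $V$ that preserves $b$ extends to an element of~$G$.

Putting $b$ in standard form, we obtain a positive definite inner product with
\begin{equation}\label{eq:J}
 b(x,y)=\langle Jx,y\rangle,\qquad |Jx|=|x|,\qquad J^2=\pm1 .
\end{equation}
The map $J$ is antilinear if $b$ is complex bilinear, and linear otherwise. The
orthogonal sum $V\oplus V$ satisfies \eqref{eq:J} for $b\oplus-b$ and
$J'=J\oplus-J$.

\begin{proof}[Proof of Theorem~\ref{thm:X}]
\emph{The manifold.} Let $K'$ be the norm-preserving subgroup of
$\Aut_\KK(b\oplus-b)$, which is the usual maximal compact subgroup. If $(w_a)$ is
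an orthonormal basis of some $W\in X$, then $(w_a,J'w_a)$ is an orthonormal basis
of $V\oplus V$, in which $b\oplus-b$ always has the same matrix. Hence $K'$ acts
simply transitively on such families $(w_a)$. So $X=K'/L$, where $L$ is the
unitary group of $W\simeq\KK^N$. The orthogonal reflection in $W$ changes the
sign of $b\oplus-b$. Conjugation by it is therefore an involution of $K'$, whose
fixed group is~$L$. As $X$ is also homogeneous under $\Aut_\KK(b\oplus-b)$, which
is a complex group acting holomorphically when $b$ is complex bilinear, we
get~(1).

\emph{Orbits and fibers.} Let $W\in X$ and $\pi(W)=(A,A')$. Since $W=W^\perp$, a
vector $v\in V$ is orthogonal to the first projection of $W$ if and only if
$v\in A$. So this projection has image $A^\perp$. Its kernel is $A'$, whence
$\dim A=\dim A'$. Likewise the second projection has image $A'^\perp$. Thus
$W/(A\oplus A')$ is the graph of an isometry
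\[ \varphi:A'^\perp/A'\longrightarrow A^\perp/A. \]
Conversely, each such triple $(A,A',\varphi)$ with $A,A'\in\F_i(b)$ defines a
point of~$\cU_i$. Any $\varphi$ lifts to a bijection $A'^\perp\to A^\perp$
preserving~$b$, and so is induced by some $g\in G$. Then $(e,g)$ sends
$(A,A',\varphi)$ to $(A,A,\mathrm{id})$. As $G$ is transitive on $\F_i(b)$, the
set $\cU_i$ is one orbit, and the equivariant map $\pi|_{\cU_i}$ is a fiber
bundle. Its fiber over $(A,A)$ is $H_i$, on which the stabilizer of $(A,A)$ acts
by all left and right translations. This proves~(3).

\emph{Dimensions.} Consider the families $(e_a,f_a)_{a\le i}$ in $V$ with
$b(e_a,e_c)=b(f_a,f_c)=0$ and $b(e_a,f_c)=\delta_{ac}$. They form one $G$-orbit,
with stabilizer~$H_i$. Such a family amounts to two elements of $\F_i(b)$ that
$b$ puts in duality (an open condition), together with a basis of the first. In
real dimensions, this gives
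\[ \dim G-i^2\dim\KK=2\dim\F_i(b)+\dim H_i=\dim\cU_i. \]

\emph{Closures.} The sets $\bigcup_{j\ge i}\cU_j$ are closed, so each orbit is
locally closed, hence a submanifold. Take a family $(e_a,f_a)_{a\le n}$ as above,
with $b$-orthogonal complement~$V_0$. For $t\in\RR^n$, the vectors
\[ (e_a,t_ae_a),\quad (t_af_a,f_a)\quad(1\le a\le n),
 \qquad (v,v)\quad(v\in V_0) \]
span a point $W_t\in X$ depending continuously on~$t$. It lies in $\cU_i$, where
$i$ is the number of zero coordinates of~$t$. So the closure of $\cU_i$ meets,
and hence contains, $\cU_j$ for each $j\ge i$. This proves~(2).
\end{proof}

Explicitly, $g\in G$ corresponds to $\{(gv,v)\mid v\in V\}\in\cU_0$, and
$(g_1,g_2)$ acts by $g\mapsto g_1gg_2^{-1}$.

\section{Reminders on hyperbolic groups and Anosov representations}
\label{sec:anosov}

\subsection{Notation}

Operator norms and singular values $\sigma_1\ge\sigma_2\ge\cdots$ refer to the
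inner product of \eqref{eq:J}, while $\perp$ refers to~$b$. The adjoint of an
endomorphism $T$ is defined by $b(Tx,y)=b(x,T^\dagger y)$. We have
\[ \|T^\dagger\|=\|T\|,\qquad \Ker T=(\Ima T^\dagger)^\perp,\qquad
 g^\dagger=g^{-1}\ \text{ for } g\in G. \]

Let $\Gamma$ be a word hyperbolic group. We take it infinite, since otherwise
$\Omega=X$ and there is nothing more to prove. Fix a finite symmetric generating
set, with word length $|\cdot|$. The space $\Gamma\cup\bd$ is compact and
metrizable, $\bd$ has at least two points, and the following hold (see
\cite{GH,Bow}).
\begin{enumerate}
 \item[(H1)] If $\gamma_k^{\pm1}\to\eta^\pm\in\bd$, then
 $\gamma_k\eta\to\eta^+$ for all $\eta\in\bd\smallsetminus\{\eta^-\}$.
 \item[(H2)] If $\gamma_k$ and $\gamma_k'$ tend to the same point of $\bd$, then
 geodesics from $\gamma_k$ to $\gamma'_k$ tend uniformly to that point.
 \item[(H3)] The attracting fixed points $\gamma^+=\lim_{k\to+\infty}\gamma^k$
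 of the elements of infinite order are dense in $\bd$.
 \item[(H4)] For each $\eta\in\bd$ there is a sequence with
 $\gamma_k^{-1}\to\eta$ such that $\gamma_k$ and $\gamma_k\eta$ tend to distinct
 points of $\bd$. (Take $\gamma_k^{-1}$ on a geodesic ray to~$\eta$.)
\end{enumerate}

\subsection{Anosov representations}

\begin{definition}\label{def:anosov}
A representation $\rho:\Gamma\to G$ is \emph{$P_1(b)$-Anosov} if
$\sigma_1(\rho(\gamma))/\sigma_2(\rho(\gamma))\to\infty$ as $|\gamma|\to\infty$,
and there is a continuous equivariant map $\xi:\bd\to\F_1(b)$ which is
\begin{itemize}
 \item \emph{transverse}: $\xi(\eta)\not\subset\xi(\eta')^\perp$ whenever
 $\eta\ne\eta'$;
 \item \emph{dynamics-preserving}: for $\gamma$ of infinite order,
 $\xi(\gamma^+)$ is an attracting fixed point of $\rho(\gamma)$ in $\F_1(b)$.
\end{itemize}
\end{definition}

This is \cite[Def.\,3.1]{GGKW} for the parabolic subgroup $P_1(b)$, with the
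condition on roots written in terms of singular values. It presupposes that $G$
has a restricted root, that is, $n\ge1$ and $G\ne\OO(1,1),\OO(2,\CC)$. Then
$\F_1(b)$ is a connected analytic manifold that spans~$V$, so no nonempty open
subset of it lies in a hyperplane.

\subsection{Limits of sequences}

Given $\rho:\Gamma\to G$, we say that a sequence $(\gamma_k)$ \emph{has limit}
$(\eta^+,\eta^-,T)$ if
\[ \gamma_k^{\pm1}\to\eta^\pm\in\bd\qquad\text{and}\qquad
 \rho(\gamma_k)/\|\rho(\gamma_k)\|\to T. \]
In that case $(\gamma_k^{-1})$ has limit $(\eta^-,\eta^+,T^\dagger)$. Any
sequence of distinct elements has a subsequence with a limit. The next lemma is
well known (see \cite[\S\,5]{GGKWa}), and its conclusion is often built into the
definition. We prove it to keep the note self-contained.

\begin{lemma}\label{lem:limit}
If $\rho$ is $P_1(b)$-Anosov, then every limit $(\eta^+,\eta^-,T)$ satisfies
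\begin{equation}\label{eq:C}
 \Ima T=\xi(\eta^+)\qquad\text{and}\qquad\Ker T=\xi(\eta^-)^\perp.
\end{equation}
\end{lemma}

\begin{proof}
Passing to inverses, it suffices to prove the first equality. Since
$\sigma_1/\sigma_2\to\infty$, every such $T$ has rank one. Let
$u(\gamma)\in\PP(V)$ be the image under $\rho(\gamma)$ of a most stretched line.
Then $u(\gamma_k)\to\Ima T$. Fix $\eta^+$ and let $Z\subset\PP(V)$ be the fiber
over $\eta^+$ of the closure of the graph of~$u$. We must show that
$Z=\{\xi(\eta^+)\}$. Choose $\eta\ne\eta^+$. By transversality, the following
three claims suffice.

\emph{$Z$ contains $\xi(\eta^+)$.} By (H3) and continuity of~$\xi$, we may assume
that $\eta^+=\gamma^+$. Let $T$ come from a subsequence of $(\gamma^k)$. Some
line in the basin of attraction of $\xi(\gamma^+)$ is not in $\Ker T$, so
$\Ima T=\xi(\gamma^+)$.

\emph{$Z$ lies in $\{\xi(\eta^+)\}\cup\PP(\xi(\eta)^\perp)$.} Let
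$(\gamma_k)$ have limit $(\eta^+,\eta^-,T)$ with
$\Ima T\not\subset\xi(\eta)^\perp$. Then $T^\dagger\xi(\eta)\ne0$, so
$\Ima T^\dagger=\lim\xi(\gamma_k^{-1}\eta)=\xi(\eta^-)$ by (H1). For
$\eta'\ne\eta^-$, transversality now gives $T\xi(\eta')\neq0$, so
$\Ima T=\lim\xi(\gamma_k\eta')=\xi(\eta^+)$.

\emph{$Z$ is connected.} For a generator $s$, the maps $T$ and $T\rho(s)$ have
the same image. So the distance from $u(\gamma)$ to $u(\gamma s)$ tends to $0$ as
$|\gamma|\to\infty$. Suppose $Z$ is the union of two nonempty compact sets
$Z_1,Z_2$ at distance $3\varepsilon>0$. Take $\gamma_k,\gamma_k'\to\eta^+$ with
$u(\gamma_k)$ approaching $Z_1$ and $u(\gamma'_k)$ approaching~$Z_2$. For
large~$k$, a geodesic from $\gamma_k$ to $\gamma_k'$ has a vertex at which the
distance from $u$ to $Z_1$ is in $[\varepsilon,2\varepsilon]$. By (H2), these
vertices yield a point of $Z$ outside $Z_1\cup Z_2$, which is absurd.
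\end{proof}

\section{Cocompact domains of discontinuity}\label{sec:dod}

Together with Lemma~\ref{lem:limit}, the next proposition recovers the part of
\cite[Th.\,8.6]{GW} that concerns $P_1(b)$-Anosov representations. We shall apply
it to the form $b\oplus-b$.

\begin{proposition}\label{prop:dod}
Let $\rho:\Gamma\to\Aut_\KK(b)$ be a representation and $\xi:\bd\to\F_1(b)$ a
continuous, equivariant, transverse map such that all limits satisfy
\eqref{eq:C}. Then the set $\Omega_\xi$ of those $W\in\F_n(b)$ that contain no
line $\xi(\eta)$ is open, and the action of $\Gamma$ on it is properly
discontinuous and cocompact.
\end{proposition}

In this section we write $\gamma$ for $\rho(\gamma)$. We need one consequence of
(H4).

\begin{lemma}\label{lem:small}
For every $\eta\in\bd$, we have\/
$\inf_{\gamma\in\Gamma}\ \|\gamma|_{\xi(\eta)}\|\;
\|\gamma|_{\xi(\eta)^\perp}\|=0$.
\end{lemma}

\begin{proof}
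By (H4), there is a sequence $(\gamma_k)$ with a limit $(\eta^+,\eta,T)$ such
that $\gamma_k\eta\to\eta'\ne\eta^+$. Take a unit vector $x\in\xi(\eta)$ and a
vector $y\notin\Ker T$. Then
\[ |b(x,y)|=|\gamma_kx|\;\|\gamma_k\|\;
 \Big|b\Big(\frac{\gamma_kx}{|\gamma_kx|},\frac{\gamma_ky}{\|\gamma_k\|}\Big)\Big|. \]
The last factor tends to $|b(x',Ty)|$, where $x'$ is a unit vector of
$\xi(\eta')$. This is nonzero by transversality, since $Ty$ spans $\xi(\eta^+)$.
So $|\gamma_kx|\,\|\gamma_k\|$ is bounded. On the other hand
$\|\gamma_k|_{\xi(\eta)^\perp}\|/\|\gamma_k\|\to0$, because $T$ vanishes on
$\xi(\eta)^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dod}]
For $\ell\in\F_1(b)$ and $W\in\F_n(b)$, maximality of $W$ gives
\begin{equation}\label{eq:max}
 \ell\subset W\iff W\subset\ell^\perp .
\end{equation}
Define continuous functions
\[ \beta(\ell,W)=\max_{\substack{x\in\ell,\ w\in W\\ |x|=|w|=1}}|b(x,w)|,
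 \qquad \delta(W)=\min_{\eta\in\bd}\beta(\xi(\eta),W). \]
Inequality \eqref{eq:key} holds because $b(x,w)=b(gx,gw)$. By \eqref{eq:max} we
have $\Omega_\xi=\{\delta>0\}$, so this invariant set is open.

\emph{Proper discontinuity.} We argue as usual (compare \cite{Fra,GW}). If it
fails, there are a sequence $(\gamma_k)$ with a limit $(\eta^+,\eta^-,T)$ and
points $W_k\to W\in\Omega_\xi$ with $\gamma_kW_k\to W'\in\Omega_\xi$. Then
$TW\subset W'$. By \eqref{eq:max}, $W$ is not contained in
$\xi(\eta^-)^\perp=\Ker T$. So $W'$ contains $TW=\xi(\eta^+)$, a contradiction.

\emph{Cocompactness.} For $c>0$ the set $\{\delta\ge c\}$ is a compact subset of
$\Omega_\xi$, so it meets each orbit in a finite set. Hence $\delta$ has a
maximum on each orbit in $\Omega_\xi$. In other words, each orbit meets
\[ \cD=\{W\in\Omega_\xi\mid \delta(\gamma W)\le\delta(W)
 \text{ for all }\gamma\in\Gamma\}. \]
The set $\cD$ is closed in $\Omega_\xi$. If it is not compact, some sequence
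$W_k\in\cD$ converges to a subspace $W\in\F_n(b)$ containing a line $\xi(\eta)$.
The point $\eta$ is unique, since $W$ is isotropic and $\xi$ is transverse.

Fix $\gamma\in\Gamma$ and choose $\eta_k\in\bd$ with
$\delta(\gamma W_k)=\beta(\gamma\xi(\eta_k),\gamma W_k)$. These numbers tend to
$\delta(\gamma W)=0$, so uniqueness of $\eta$ forces $\eta_k\to\eta$. By the
definition of $\cD$ and by \eqref{eq:key},
\[ 0<\delta(\gamma W_k)\le\delta(W_k)\le\beta(\xi(\eta_k),W_k)
 \le\|\gamma|_{\xi(\eta_k)}\|\;\|\gamma|_{W_k}\|\;\delta(\gamma W_k). \]
Dividing by $\delta(\gamma W_k)$ and letting $k\to\infty$, we get
$\|\gamma|_{\xi(\eta)}\|\,\|\gamma|_W\|\ge1$. As $\gamma$ is arbitrary and
$W\subset\xi(\eta)^\perp$, this contradicts Lemma~\ref{lem:small}.
\end{proof}

\section{Actions on group manifolds}\label{sec:actions}

\subsection{The case of left multiplication}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
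Write $\rho_L=\rho$. We prove the conclusions for the action through
$\rho_L\oplus\rho_R$, where $\rho_R:\Gamma\to G$ is any representation such that
\begin{equation}\label{eq:dom}
 \|\rho_R(\gamma)\|/\|\rho_L(\gamma)\|\longrightarrow0
 \qquad\text{as }|\gamma|\to\infty.
\end{equation}
The trivial representation qualifies, since
$\|g\|^2=\|g\|\,\|g^{-1}\|\ge\sigma_1(g)/\sigma_2(g)$ for $g\in G$.

By \eqref{eq:dom}, every limit for $\rho_L\oplus\rho_R$ has the form
$(\eta^+,\eta^-,T\oplus0)$, where $(\eta^+,\eta^-,T)$ is a limit for~$\rho_L$. By
Lemma~\ref{lem:limit}, it satisfies \eqref{eq:C} for the form $b\oplus-b$ and the
transverse map $\eta\mapsto\xi(\eta)\oplus\{0\}$. By Proposition~\ref{prop:dod},
the set $\Omega$ is open and the action on it is properly discontinuous and
cocompact. So the quotient is a compact orbifold. If $\Gamma$ has no torsion, the
finite stabilizers are trivial and the quotient is a manifold. Finally, $\Omega$
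contains $\cU_0\simeq G$, which is open and dense by Theorem~\ref{thm:X}.
\end{proof}

\subsection{The case of left and right multiplication}

Let $r$ denote the spectral radius. We say that $\rho_L:\Gamma\to G$
\emph{uniformly dominates} $\rho_R:\Gamma\to G$ if, for some $0\le c<1$,
\[ r(\rho_R(\gamma))\le r(\rho_L(\gamma))^c
 \qquad\text{for all }\gamma\in\Gamma. \]
This is \cite[Def.\,3.2]{GGKW} for the weight attached to $P_1(b)$, which is a
positive multiple of the highest weight of~$V$.

\begin{theorem}[{\cite[Th.\,4.1]{GGKW}}]\label{thm:LR}
Suppose that $\rho_L$ is $P_1(b)$-Anosov with boundary map $\xi$, and uniformly
dominates $\rho_R$. Then the action of $\Gamma$ through $\rho_L\oplus\rho_R$ on
the open set $\Omega$ of \eqref{eq:Omega} is properly discontinuous and
cocompact. The quotient is a compact orbifold, and a manifold if $\Gamma$ has no
torsion. It contains
$(\rho_L\oplus\rho_R)(\Gamma)\backslash(G\times G)/\Diag(G)$ as a dense open
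subset.
\end{theorem}

\begin{proof}
It remains to check \eqref{eq:dom}. This is known from \cite{GGKWa}, from which
we take the idea of passing to the semisimplification. Here is a direct argument.
Set $\nu(\gamma)=\|\rho_L(\gamma)\|\geq1$. First, there is $C\ge1$ such that
\begin{equation}\label{eq:mult}
 \nu(\gamma)\,\nu(\gamma')\le C\,\nu(\gamma\gamma')
 \qquad\text{whenever }|\gamma\gamma'|=|\gamma|+|\gamma'|.
\end{equation}
Otherwise we find such pairs $(\gamma_k,\gamma_k')$, necessarily with both
lengths tending to infinity, having limits $(\eta^+,\eta^-,T)$ and
$(\zeta^+,\zeta^-,T')$ with $TT'=0$. But $e$ lies on a geodesic from
$\gamma_k^{-1}$ to $\gamma'_k$, so $\eta^-\ne\zeta^+$ by (H2). This contradicts
\eqref{eq:C} and transversality.

View $V$ as a real vector space and put $\rho_R$ in block triangular form with
irreducible diagonal blocks. Its block diagonal part $\rho_0$ is a limit of
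$\GL_\RR(V)$-conjugates of $\rho_R$. The algebra spanned by $\rho_0(\Gamma)$ is
semisimple, so the trace form is nondegenerate on it. Choose a finite set
$F\subset\Gamma$ whose image spans this algebra. Since $\tr\rho_0=\tr\rho_R$,
there are constants $C_1,C_2,C_3$ with
\[ \|\rho_0(\gamma)\|\le C_1\max_{f\in F}|\tr\rho_R(\gamma f)|
 \le C_2\max_{f\in F}r(\rho_L(\gamma f))^c\le C_3\,\nu(\gamma)^c . \]
As $\nu\to\infty$, there is $m\geq 1$ such that
$\|\rho_0(\gamma)\|<\nu(\gamma)/(2C)$ whenever $|\gamma|=m$. Some conjugate
$\rho'$ of $\rho_R$ satisfies the same finitely many inequalities. Cut a geodesic
word for an arbitrary $\gamma$ into $q=\lfloor|\gamma|/m\rfloor$ pieces of length
$m$ and a shorter remainder. Then \eqref{eq:mult} gives
$\|\rho'(\gamma)\|\le M\,2^{-q}\,\nu(\gamma)$, where $M$ is the maximum of
$\|\rho'\|$ on the elements of length less than~$m$. This implies \eqref{eq:dom}.
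\end{proof}

\end{document}
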